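\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\GA}{\mathbb{G}_A}
\newcommand{\GB}{\mathbb{G}_B}

\begin{document}

\title{Homological Coefficients and the Twist Number:\\
A Counterexample and a Short Proof of Corrected Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Will stated upper and lower bounds, linear in the twist number, for a combination of coefficients of a homological Kauffman bracket of an alternating surface link. We show that the lower bound is false in every genus at least two, and we give a short, self-contained proof of what survives. The upper bound always holds. The lower bound holds on the torus, on the sphere apart from the $(2,n)$-torus diagrams, and in genus $g\geq2$ once the twist number is at least $72g(g-1)$. A modified combination of coefficients of the same polynomial satisfies both bounds in every genus, with the constant $1/3$ improved to $1/2$.
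\end{abstract}

\section{Introduction}

The Jones polynomial of a hyperbolic alternating link gives two-sided bounds on the volume of its complement. The intermediary is the twist number $tw(D)$ of a diagram. Dasbach and Lin \cite{DL07} read it off from two coefficients, and Lackenby, with Agol and Thurston, compared it with volume \cite{Lac}. Futer, Kalfagianni, and Purcell \cite{FKP} bounded the same coefficients in terms of $tw(D)$ for adequate diagrams with at least three crossings per twist region. For alternating links in thickened surfaces, the comparison between twist number and volume is in \cite{KP}.

To treat the polynomial side on a surface, Will \cite{Will} refined Krushkal's homological bracket \cite{Kru} to a polynomial $\langle D\rangle_\Sigma\in\mathbb{Z}[A^{\pm1},Z,W]$ and considered the quantity
\[
\star=\alpha'_{(1)}+\beta'_{(1)}-\alpha''_{(0)}-\beta''_{(0)}+2 .
\]
The terms are coefficients near the two ends of the polynomial, defined in Section \ref{comp}. Call a diagram on a closed, connected, orientable surface $\Sigma$ of genus $g$ \emph{admissible} if it is reduced and alternating, has a crossing, and has at least three crossings in each twist region. Theorem 1 of \cite{Will} asserts that every admissible diagram satisfies
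\begin{equation}\label{claim}
\tfrac13\,tw(D)+1-g\ \leq\ \star\ \leq\ 2\,tw(D).
\end{equation}
(All references to \cite{Will} are to the arXiv version.) Our aim was to simplify the proof of \eqref{claim}. It cannot be proved at full strength, because the left-hand inequality is false.

\begin{theorem}\label{counter}
For every $g\geq2$ there is an admissible diagram $D$ on the surface of genus $g$ with $tw(D)=2g+1$ and
\[
\star=1+3g-2g^2\ <\ \tfrac13\,tw(D)+1-g .
\]
\end{theorem}

Any correct lower bound for $\star$ that is linear in $tw(D)$ must therefore lose a term of order $g^2$. Our main result loses no more than that.

\begin{theorem}\label{main}
Let $D$ be admissible. Then $\star\leq2\,tw(D)$. If $tw(D)\geq2$, then
\[
\star\ \geq\ \tfrac12\,tw(D)+1-12g(g-1).
\]
In particular, \eqref{claim} holds whenever $tw(D)\geq\max\{2,\,72g(g-1)\}$.
\end{theorem}

The only admissible diagrams with $tw(D)=1$ are the standard $(2,n)$-torus diagrams on the sphere. They have $\star=1$, so they too violate \eqref{claim}. Theorem \ref{main} proves \eqref{claim} for all other admissible diagrams on the sphere and the torus.

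The dependence on the genus disappears if a few more coefficients are used. Let $\alpha',\beta',\alpha'',\beta''$ be the second and third coefficients at the two ends of $\langle D\rangle_\Sigma$ after setting $Z=W=1$, and put
\[
\star^\sharp=\alpha'_{(1)}+\beta'_{(1)}+\binom{\alpha'}{2}+\binom{\beta'}{2}-\alpha''-\beta''+\chi(\Sigma).
\]
On the sphere this equals $\star$.

\begin{theorem}\label{repair}
If $D$ is admissible and $tw(D)\geq2$, then
\[
\tfrac12\,tw(D)+1\ \leq\ \star^\sharp\ \leq\ 2\,tw(D).
\]
\end{theorem}

\begin{corollary}\label{volume}
Let $g\geq1$, and let $L\subset Y=\Sigma\times[-1,1]$ have an admissible diagram that is twist-reduced and weakly generalized alternating in the sense of \cite{KP}. Then
\begin{align*}
\tfrac14v_{\rm oct}\,\star^\sharp&\leq vol(Y\setminus L)<20\,v_{\rm tet}\,(\star^\sharp-1)&&\text{if }g=1,\\
\tfrac14v_{\rm oct}\,(\star^\sharp-6\chi(\Sigma))&\leq vol(Y\setminus L)<12\,v_{\rm oct}\,(\star^\sharp-1)&&\text{if }g\geq2.
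\end{align*}
Here $v_{\rm tet}$ and $v_{\rm oct}$ are the volumes of the regular ideal tetrahedron and octahedron, and for $g\geq2$ the boundary of $Y$ is taken to be totally geodesic.
\end{corollary}

Much of our framework comes from earlier work. The formulas for the four coefficients in $\star$ are Will's. We rederive them from the subgraph expansion of \cite{Kru}, by the cancellation used in \cite{DL06,DL07}. Champanerkar and Kofman \cite{CK} made a closely related computation under a restriction on the Tait graphs, and related the result to a homological twist number. Bavier and Kalfagianni \cite{BK} obtained an exact formula for $tw(D)$ from a different bracket, under stronger hypotheses on $D$. Long and short edges, red arcs, and countries are taken from \cite{FKP}. The dictionary between homology and cuts of a dual graph appears in \cite{ACEMS}, and the uncrossing of cuts is standard in graph theory.

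The argument is shorter than the one in \cite{Will} at two points. One formula for the contribution of a state replaces the case analysis of sequences of surgeries. One degree count in a dual graph replaces the quasi-trees and the accounting of good and bad curves. No result of the papers above is assumed, except for the volume estimate needed in Corollary \ref{volume}.

\subsection{Organization of the paper}
Section \ref{def} fixes notation, and Section \ref{comp} computes the coefficients. Section \ref{proofs} begins with the counterexample and then proves Theorems \ref{main} and \ref{repair} and Corollary \ref{volume}.

\section{Definitions}\label{def}

Let $D$ be a link diagram on $\Sigma$ with $c\geq1$ crossings. It is \emph{reduced} if its regions are disks and no separating simple closed curve meets it only at a single crossing. A \emph{twist region} is a maximal chain of bigons placed end to end, or a crossing that meets no bigon. We write $t=tw(D)$ for the number of twist regions.

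\begin{definition}[\cite{Will}]
A \emph{state} $S$ is the multicurve obtained by choosing the $A$- or $B$-resolution at each crossing. Let $b(S)$ be the number of $B$-resolutions, and let $k(S)$ and $r(S)$ be the ranks of the kernel and image of $H_1(S)\to H_1(\Sigma)$. Let $\bar c(S)$ be half the number of homologically nontrivial loops of $S$ if $r(S)=1$, and zero otherwise. Then
\[
\langle D\rangle_\Sigma=\sum_S A^{c-2b(S)}(-A^2-A^{-2})^{k(S)}Z^{r(S)}W^{\bar c(S)} .
\]
\end{definition}

We use homology with $\mathbb{Z}/2$ coefficients and write $x\cdot y$ for the intersection form. For a set $X$ of vertices of a graph, the \emph{cut} $\delta X$ is the set of edges with exactly one end in $X$. Given a nonempty graph or multicurve $K\subset\Sigma$, let $K^\vee$ be the connected graph with a vertex in each region of $K$ and an edge across each edge (or loop) of $K$. In the exact sequence
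\[
0\to H_2(\Sigma)\to H_2(\Sigma,K)\to H_1(K)\to H_1(\Sigma),
\]
the group $H_2(\Sigma,K)$ is free on the regions. This gives the following fact.

\begin{quote}
(D)\quad \emph{The null-homologous cycles in $K$ are exactly the cuts of $K^\vee$. They form a space of dimension one less than the number of regions of $K$.}
\end{quote}
The rank is the same over $\mathbb{Z}$, so the choice of coefficients does not affect $\langle D\rangle_\Sigma$.

From now on $D$ is reduced and alternating. At each crossing, color black the two corners that the $A$-resolution keeps apart, and color the other two white. Since $D$ alternates, consecutive corners of a region agree, and we obtain a checkerboard coloring. The Tait graph $\GA$ has a vertex in each black region and an edge through each crossing, and $\GB$ is built in the same way from the white regions. These are dual cellularly embedded graphs, so their vertex numbers satisfy
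\begin{equation}\label{euler}
v_A+v_B=c+2-2g .
\end{equation}
An edge whose endpoints coincide is a \emph{self-edge}. Up to isotopy, the self-edges are the simple closed curves meeting $D$ only at one crossing. So the absence of separating curves of this kind says precisely that no self-edge is null-homologous.

\section{Computation of coefficients}\label{comp}

\begin{definition}
Two edges of $\GA$ are \emph{equivalent} if they have the same endpoints and their sum is null-homologous. Let $e_A^*$ count the equivalence classes of self-edges, and let $\tilde e_A$ count the remaining equivalence classes.

Let $C_A\subset H_1(\Sigma)\setminus\{0\}$ be the set of homology classes of self-edges, and put $m_A=|C_A|$. Let $L_A$ be the number of three-element subsets of $C_A$ with sum zero. Call a pair $\{x,y\}$ \emph{transverse} if $x\cdot y=1$. Let $T_A$ be the number of transverse pairs in $C_A$, minus the number of triples $\{x,y,x+y\}\subset C_A$ with $x\cdot y=1$. The same notation applies to $\GB$.
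\end{definition}

The next proposition both defines and evaluates the coefficients in the introduction.

\begin{proposition}\label{coeff}
In decreasing powers of $A$,
\[
\langle D\rangle_\Sigma=(-1)^{v_A}A^{c+2v_A}\Big(1+\sum_{j\geq1}\alpha'_{(j)}ZW^jA^{-2}+\big(\alpha''_{(0)}+\alpha''_{(2)}Z^2\big)A^{-4}+\cdots\Big).
\]
With $\alpha'=\sum_j\alpha'_{(j)}$ and $\alpha''=\alpha''_{(0)}+\alpha''_{(2)}$, we have
\begin{align*}
\alpha'_{(1)}&=e_A^*, & \alpha''_{(0)}&=v_A-\tilde e_A+T_A,\\
\alpha'&=m_A, & \alpha''&=v_A-\tilde e_A+\tbinom{m_A}{2}-L_A .
\end{align*}
Replacing the variable $A$ by $A^{-1}$ and $\GA$ by $\GB$ gives the expansion at the other end, whose coefficients are denoted by $\beta$ in place of $\alpha$.
\end{proposition}

\begin{proof}
The $B$-resolved crossings of a state $S$ form a spanning subgraph $F$ of $\GA$ with $|F|=b(S)$ edges, and $S$ is the boundary of a regular neighborhood $N$ of $F$. Let $F$ have $v_A-\rho$ components, and let the image $I$ of $H_1(N)\to H_1(\Sigma)$ have dimension $h$. Since $\dim H_1(F)=|F|-\rho$, fact (D) shows that $\Sigma\setminus N$ has $|F|-\rho-h+1$ components. Applying (D) to $S$ now gives
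\[
k(S)=(v_A-\rho)+(|F|-\rho-h).
\]
Hence $S$ contributes $(-1)^{v_A}A^{c+2v_A}$ times
\begin{equation}\label{state}
(-1)^{|F|+h}\,A^{-4\rho-2h}\,(1+A^{-4})^{k(S)}\,Z^{r(S)}W^{\bar c(S)} .
\end{equation}
The loops of $\partial N$ span the radical of the intersection form on $H_1(N)$, and $H_1(N)\to I$ is onto and preserves the form. Thus $r(S)$ is the dimension of the radical of $I$.

Only four pairs $(\rho,h)$ reach degree $-4$ or higher in \eqref{state}. In each case we use that $\sum(-1)^{|F|}=-1$ when $F$ ranges over the nonempty subsets of a nonempty finite set.

\smallskip\noindent
\textbf{Case $(0,0)$.} No self-edge is null-homologous, so $F$ has no edges. The contribution is $1+v_AA^{-4}+\cdots$.

\smallskip\noindent
\textbf{Case $(1,0)$.} Here $F$ is a nonempty subset of one equivalence class of edges joining two distinct vertices, and $r(S)=0$. The total contribution is $-\tilde e_AA^{-4}+\cdots$.

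\smallskip\noindent
\textbf{Case $(0,1)$.} Here $F$ is a nonempty set of self-edges in one homology class $x$, and $r(S)=1$. Summing over $F$ gives $\alpha'=m_A$, and there is no term in $A^{-4}$.

To find $\bar c(S)$, consider a component of $N$ that contains an edge. Its boundary loops span $\{0,x\}$, by the description of the radical above, and they sum to zero. So at least two of them are nontrivial. There cannot be three: by (D), the dual graph of three disjoint loops in the class $x$ has three vertices and no bridge, so it is a triangle, and no region touches all three loops. Hence $\bar c(S)$ is the number of vertices that carry edges of $F$. It equals $1$ exactly when $F$ lies in one equivalence class, so $\alpha'_{(1)}=e_A^*$.

\smallskip\noindent
\textbf{Case $(0,2)$.} Here $F$ is a set of self-edges whose classes span a plane $I$. Either two or three of the three nonzero elements of $I$ lie in $C_A$, and $F$ must use at least two of them. For fixed $I$, the sum of the signs $(-1)^{|F|}$ is therefore $1$ or $3-1=2$, respectively. This is the number of pairs in $I\cap C_A$ minus the number of triples. We have $r(S)=0$ if these pairs are transverse, and $r(S)=2$ otherwise. So this case adds $T_A$ to $\alpha''_{(0)}$ and $\binom{m_A}{2}-L_A$ to $\alpha''$.

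\smallskip
The other end of the polynomial is handled by exchanging the colors.
\end{proof}

The values of $\alpha'_{(1)}$ and $\alpha''_{(0)}$ agree with Propositions 10 and 12 of \cite{Will}, where $T_A$ is written $\pitchfork_A^*-\tau_A^*$. Our value of $\alpha''_{(2)}$ differs from the one recorded there, for instance when homologous self-edges sit at different vertices. That coefficient does not enter $\star$.

\section{Bounds on the twist number}\label{proofs}

Put $e_A=e_A^*+\tilde e_A$, $e_B=e_B^*+\tilde e_B$, and $T=T_A+T_B$. By Proposition \ref{coeff},
\begin{equation}\label{star}
\star=e_A+e_B-v_A-v_B+2-T .
\end{equation}
Proposition 13 of \cite{Will} asserts that $T\leq2g$, by charging transverse pairs to separate handles of $\Sigma$. This is the step that fails, since $2g+1$ curves can cross pairwise exactly once (see \cite{MRT} for such systems).

\begin{proof}[Proof of Theorem \ref{counter}]
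Let $n=2g+1\geq5$, and glue the opposite sides of a regular $2n$-gon by translations. The result is a surface of genus $g$, on which the sides become $n$ edges joining two distinct vertices. Subdivide each of these edges into three to obtain $\GB$. Let $\GA$ be its dual, and let $D$ be the alternating diagram with these Tait graphs.

The graph $\GB$ has $2n+2$ vertices and $3n$ edges, with no self-edges and no two edges sharing both endpoints. The graph $\GA$ has one vertex, at the center of the polygon, and $n$ bundles of three parallel self-edges. Self-edges in different bundles cross once at the center, so the homology classes $x_1,\dots,x_n$ of the bundles satisfy $x_i\cdot x_j=1$ for $i\neq j$. They are therefore nonzero and distinct. No three of them sum to zero, because such a sum has intersection number $1$ with any fourth class.

Thus $D$ is reduced, it has $n$ twist regions of three crossings each, and $T_A=\binom n2$. Proposition \ref{coeff} gives
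\[
\alpha'_{(1)}=n,\qquad\beta'_{(1)}=0,\qquad\alpha''_{(0)}=1+\tbinom n2,\qquad\beta''_{(0)}=2-n .
\]
Hence $\star=2n-1-\binom n2=1+3g-2g^2$. The lower bound in \eqref{claim} is $(4-g)/3$, which exceeds $\star$ by $(6g^2-10g+1)/3>0$.
\end{proof}

For $g=2$ this diagram has $15$ crossings and $\star=5+0-11+3+2=-1$, whereas \eqref{claim} requires $\star\geq2/3$.

Now let $D$ be any admissible diagram. No crossing meets bigons of both colors. Indeed, two such bigons share an edge and hence have the same crossings. Any other bigon at those crossings shares an edge with one of the two, so the twist region there would have at most two crossings.

Consequently each twist region appears in one Tait graph as a maximal chain of edges joined at vertices of degree two. These edges are called \emph{long}. In the other Tait graph it appears as a bundle of parallel, hence equivalent, edges, which are called \emph{short}.

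If the chain closes up through vertices of degree two, then it is the whole Tait graph. In that case $\Sigma$ is a sphere, $D$ is the standard $(2,c)$-torus diagram, $t=1$, and \eqref{star} gives $\star=(c+1)-(c+2)+2=1$. \emph{We exclude this case in the next three propositions.} Let $s$ be the total number of equivalence classes of short edges in the two graphs.

\begin{proposition}\label{upper}
We have $e_A+e_B=c+s$ and $\star=s+2g-T$. Moreover $s\leq t$ and $2g\leq t$.
\end{proposition}

\begin{proof}
A long edge has an endpoint of degree two. Since its chain has at least three edges, the two edges at that endpoint lead to different vertices. So each of the $c$ long edges is an equivalence class by itself, and $e_A+e_B=c+s$. The formula for $\star$ follows from \eqref{euler} and \eqref{star}.

Each twist region supplies short edges of only one class, so $s\leq t$. There are $c-t$ bigons, and each color has a region that is not a bigon. Thus $v_A+v_B\geq c-t+2$, which by \eqref{euler} means $2g\leq t$.
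\end{proof}

\begin{proposition}\label{genus}
We have $0\leq T\leq2g+12g(g-1)$.
\end{proposition}

\begin{proof}
As in Case $(0,2)$ above, each plane spanned by a transverse pair of $C_A$ adds $1$ or $2$ to $T_A$, and likewise for $T_B$. So $T\geq0$. All self-edges are short, so those of $\GA$ are disjoint from those of $\GB$, and no plane contributes to both $T_A$ and $T_B$. This settles $g=0$, where there is no plane, and $g=1$, where there is just one.

Let $g\geq2$, and choose one self-edge for each class in $C=C_A\cup C_B$. Let $F$ be an embedded graph formed by $m\geq1$ of the chosen edges, with $n$ regions. By (D), $m-(n-1)\leq2g$. Suppose that every nonzero null-homologous cycle in $F$ has at least $q$ edges, where $q\in\{3,4\}$. Then either $n=1$, or the boundary of each region is such a cycle and $qn\leq2m$. In both cases
\[
m\leq\frac{q}{q-2}\,(2g-1).
\]
Taking $q=3$ gives $|C|\leq6g-3$. Among the classes transverse to a fixed $x\in C$, no three sum to zero, so taking $q=4$ shows that there are at most $4g-2$ of them. Counting transverse pairs,
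\[
T\leq\tfrac12(6g-3)(4g-2)=12g(g-1)+3\leq12g(g-1)+2g.\qedhere
\]
\end{proof}

\begin{proposition}\label{lower}
We have $s\geq\frac12t+1$.
\end{proposition}

\begin{proof}
Collapse each twist region onto a \emph{red arc} running along its length. The uncollapsed edges of $D$ form a multicurve $\Phi$, which carries the $2t$ endpoints of the red arcs, at least one on each loop. The regions of $\Phi$, called \emph{countries}, consist of non-bigon regions of $D$ glued along red arcs. Each country has a single color, and the two sides of each loop of $\Phi$ have different colors.

Let $K$ be the embedded graph consisting of the non-bigon vertices of $\GA$ and $\GB$, together with one short edge from each twist region. Each country is a regular neighborhood of a component of $K$. So the regions of $K$ are annuli around the loops of $\Phi$, and $Q=K^\vee$ is the graph whose vertices are these loops and whose edges are the red arcs.

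No self-edge is null-homologous, so by (D) the graph $Q$ has no bridge, and all its degrees are at least two. Also by (D), any two equivalent edges of $K$ form a cut of $Q$. Call these cuts \emph{special}. They span a space of dimension $t-s$.

Group the vertices of $Q$ into \emph{clusters}, putting two vertices together when no special cut separates them. If there are $p$ clusters, then the cuts that split no cluster form a space of dimension $p-1$. Hence $p\geq t-s+1$. We claim that the degrees in each cluster add up to at least four. This gives $2t\geq4(t-s+1)$, which is the proposition.

The claim is clear for a cluster with two or more vertices. So let a loop $\phi$ be a cluster by itself.

\smallskip\noindent
\emph{The degree of $\phi$ is even.} Every other vertex lies in a set $X$ with $\phi\notin X$ and $|\delta X|=2$. Suppose two maximal such sets $X,Y$ intersect. We have
\[
|\delta(X\cup Y)|+|\delta(X\cap Y)|\leq|\delta X|+|\delta Y|=4,
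\]
and both terms on the left are at least two, since $Q$ is connected and has no bridge. So $|\delta(X\cup Y)|=2$, and $X=Y$ by maximality. The maximal sets therefore partition the vertices other than $\phi$. The cut $\delta\{\phi\}$ is the mod $2$ sum of their cuts, so it has even size.

\smallskip\noindent
\emph{The loop $\phi$ separates $\Sigma$.} Otherwise it lies on a cycle of $\Phi^\vee$. The coloring makes $\Phi^\vee$ bipartite, so this cycle contains a second loop $\phi'$. We obtain two paths in $\Sigma$ from $\phi$ to $\phi'$ that pass through no common country. Two equivalent edges of $K$ share a vertex, so they lie in one country and miss one of these paths. Thus no special cut separates $\phi$ from $\phi'$, a contradiction.

\smallskip\noindent
\emph{The degree of $\phi$ is not two.} If exactly two ends of red arcs lie on $\phi$, both on the same side, then the other side is a bigon of $D$. But all bigons were collapsed. If they lie on opposite sides, then a push-off of $\phi$ crosses just one red arc, once. It can then be drawn as a separating curve meeting $D$ at only one crossing, although $D$ is reduced.

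\smallskip
Hence $\phi$ has degree at least four, as claimed.
\end{proof}

Since $s\leq t$, it follows that the torus diagrams excluded above are the only admissible diagrams with $t=1$.

\begin{proof}[Proof of Theorem \ref{main}]
The excluded diagrams have $t=\star=1$, so they satisfy the upper bound. For all others, Propositions \ref{upper}, \ref{genus}, and \ref{lower} give
\[
\tfrac12t+1-12g(g-1)\ \leq\ \star=s+2g-T\ \leq\ t+2g\ \leq\ 2t .
\]
If $t\geq72g(g-1)$, the left side is at least $\frac13t+1$.
\end{proof}

The lower bound is attained on the sphere for every even $t$. Let $\GA$ consist of two vertices joined by $j$ triple edges and $j$ paths of length three, placed alternately. Then $t=2j$ and $\star=s=j+1$.

Theorem \ref{repair} needs one more count. Bounds of this kind for minimum cuts go back to Bixby \cite{Bix}, and we include a proof.

\begin{proposition}\label{threecuts}
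Suppose a connected graph with $m$ edges has no cut of size one or two, and has exactly $\ell\geq1$ cuts of size three. Then $\ell\leq m-2$.
\end{proposition}

\begin{proof}
We use induction on the number of vertices. If every $3$-cut has a single vertex on one side, then each edge lies in at most two of them. So $\ell\leq\lfloor2m/3\rfloor\leq m-2$ when $m\geq4$, while $\ell=1$ when $m=3$.

Otherwise choose a $3$-cut $\delta X$ with at least two vertices on each side. No $3$-cut $\delta Y$ splits both $X$ and its complement. If one did, the four resulting parts would have cuts of size at least $3$ each and at most $12$ in total, so exactly $3$ each. Then $\delta X$, being the mod $2$ sum of two of these cuts, would have even size.

Form two smaller graphs by shrinking either $X$ or its complement to a vertex and deleting the edges inside it. They satisfy the hypotheses and have $m+3$ edges altogether. Every $3$-cut survives in one of them, and $\delta X$ survives in both. Hence $\ell\leq(m+3-4)-1=m-2$.
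\end{proof}

\begin{proof}[Proof of Theorem \ref{repair}]
Propositions \ref{coeff} and \ref{upper}, together with \eqref{euler}, give
\[
\star^\sharp=e_A+e_B-v_A-v_B+\chi(\Sigma)+L_A+L_B=s+L_A+L_B .
\]
If $L_A>0$, let $F$ consist of one self-edge of $\GA$ for each class in $C_A$. By (D), the graph $F^\vee$ has no cut of size one or two, and it has exactly $L_A$ cuts of size three. So $L_A\leq m_A$ by Proposition \ref{threecuts}, and likewise $L_B\leq m_B$. Self-edges are short, so $m_A+m_B\leq s$. Therefore
\[
\tfrac12t+1\leq s\leq\star^\sharp\leq2s\leq2t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{volume}]
Theorem 1.4 of \cite{KP}, whose lower bounds are due to Howie and Purcell, applies to twist-reduced, weakly generalized alternating diagrams on $\Sigma\times\{0\}$ whose regions are disks. It states that the interior of $Y\setminus L$ is hyperbolic, and that
\begin{align*}
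\tfrac12v_{\rm oct}\,t&\leq vol(Y\setminus L)<10\,v_{\rm tet}\,t&&\text{if }g=1,\\
\tfrac12v_{\rm oct}\,(t-3\chi(\Sigma))&\leq vol(Y\setminus L)<6\,v_{\rm oct}\,t&&\text{if }g\geq2.
\end{align*}
Since $t\geq2g\geq2$, Theorem \ref{repair} gives $\frac12\star^\sharp\leq t\leq2(\star^\sharp-1)$. Substituting these bounds for $t$ completes the proof.
\end{proof}

\end{document}
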